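\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\Ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[The exact time scale of aging in the REM]{The exact time scale of aging for the Metropolis dynamics on the Random Energy Model}
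\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clock process of the Metropolis dynamics on the Random Energy Model is known to converge to a stable subordinator after a rescaling that depends on the environment. We show that this rescaling can be taken deterministic, as conjectured by \v Cern\'y and Wassmer, and we compute it up to a factor $1+o(1)$. We also locate the end of the stable regime up to a constant factor in time, and we find the limit law of the energy of the occupied configuration. All results hold for the heat-bath dynamics as well. The main step is an exact asymptotic solution of a near-critical resistor problem on the hypercube: the effective conductance of a deep trap is described by the L\'evy measure of a Gamma process.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Metropolis dynamics on the Random Energy Model (REM) at times exponential in the number of spins. Our aim is to determine exactly how fast this dynamics finds deep traps and how fast it leaves them.

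Bouchaud's trap model \cite{B92} predicts that the two-point functions of such a system age according to the arcsine law. For the REM this was first proved for the random hopping time dynamics, whose jump chain is a simple random walk \cite{BBG03,BC08}. Weakly asymmetric dynamics were then treated in \cite{MM15}, and the Metropolis dynamics on a truncated REM in \cite{G16}.

Two papers deal with the Metropolis dynamics on the full REM. \v Cern\'y and Wassmer \cite{CW17} wrote it as a time change of a fast chain. They proved that the time change, or clock process, converges to a stable subordinator, in probability with respect to the environment and on part of the exponential time scales. Their normalization $R_N$ is random and is known to leading exponential order. They conjectured that it obeys a deterministic law of large numbers \cite[Section~1, Remark~4]{CW17}. Gayrard \cite{G19} proved almost sure convergence of a closely related clock on all exponential scales below equilibration, and deduced the arcsine law. Her normalization is again random, and she confines it to a window of multiplicative width $e^{O(\sqrt{N\log N})}$. This confirms that the prefactor is sub-exponential, but gives neither its value nor its concentration. To our knowledge \cite{G19} is the strongest earlier result; see \cite{DCB26} for a recent account.

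\medskip

We now introduce the model. Let $\HH_N=\{-1,1\}^N$, let $(E_x)_{x\in\HH_N}$ be i.i.d.\ standard Gaussian variables under $\PP$, and put $\tau_x=e^{\beta\sqrt N E_x}$ and $\beta_c=\sqrt{2\log 2}$. For neighbors $x\sim y$ let $c_{xy}$ be a symmetric measurable function of $(\tau_x,\tau_y)$, the same for all edges, such that
\begin{equation}\label{e:c}
\frac{\tau_x\tau_y}{\tau_x+\tau_y}\le c_{xy}\le \tau_x\wedge\tau_y .
\end{equation}
The dynamics $X$ jumps from $x$ to $y$ at rate $c_{xy}/\tau_x$. The upper bound in \eqref{e:c} gives the Metropolis dynamics and the lower bound the heat-bath dynamics. Following \cite{CW17}, let $Y$ be the chain with rates $c_{xy}/m_x$, where $m_x=1\wedge\tau_x$. It is reversible for $\nu_x=m_x/Z_N$, where $Z_N=\sum_x m_x$, and $X(t)=Y_{S^{-1}(t)}$ for the clock process
\[
S(t)=\int_0^t(1\vee\tau_{Y_u})\,du .
\]
We write $P^\tau$ for the law of the dynamics in a fixed environment. The initial distribution may be $\nu$ or any deterministic probability measure on $\HH_N$.

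Let $\varphi$ and $\bar\Phi$ be the standard Gaussian density and tail. Define
\begin{equation}\label{e:theta}
\bar\Phi(h_N)=\frac1N,\qquad \theta_N=e^{\beta\sqrt N h_N},\qquad
\eps_N=\frac{\sqrt N\,\varphi(h_N)}{\beta}\sim\frac1\beta\sqrt{\frac{2\log N}{N}} .
\end{equation}
Throughout, the observation scale $g_N$ is any deterministic sequence with
\begin{equation}\label{e:g}
\lim_{N\to\infty}\frac{\log g_N}{\beta^2N}=\alpha\in(0,1).
\end{equation}
With $\gE$ denoting Euler's constant, set
\[
a=\tfrac12e^{\gE},\qquad C_\alpha=2a^{1-\alpha}\,\Gamma(1+\alpha)\Gamma(1-\alpha)^2,
\]
\begin{equation}\label{e:R}
q_N=\PP[\tau_x>g_N\theta_N],\qquad n_N=2^N\eps_Nq_N,\qquad
R_N=\frac1{2C_\alpha\,\eps_N\theta_Nq_N}.
\end{equation}
The number $n_N$ is the order of the number of traps that matter at time $g_N$. Let $V_\alpha$ be the subordinator with Laplace exponent $\lambda^\alpha$. Processes are considered in $D([0,t_0],\RR)$ with the $M_1$-topology, for an arbitrary $t_0>0$.

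\begin{theorem}\label{t:main}
If $n_N\to\infty$, then the $P^\tau$-law of
\[
S_N(t)=g_N^{-1}S(tR_N)
\]
converges to the law of $V_\alpha$ in $\PP$-probability. If $\log n_N/\log N\to\infty$, the convergence holds $\PP$-almost surely.
\end{theorem}

On the scales used in \cite{CW17} this reads as follows.

\begin{corollary}\label{c:CW}
Let $\alpha\in(0,1)$, $0<\alpha\beta<\beta_c$ and $g_N=e^{\alpha\beta^2N}(\alpha\beta\sqrt{2\pi N})^{-1/\alpha}$. Then $S_N$ converges to $V_\alpha$ in $P^\tau$-distribution, $\PP$-a.s., and
\begin{equation}\label{e:explicit}
R_N\sim\frac{\beta}{8\sqrt{2\pi}\,\Gamma(1+\alpha)\Gamma(1-\alpha)^2}\;
\frac{N^{3/2}}{\log N}\;
\Big(\frac{e^{\gE}}2\,e^{\beta\sqrt Nh_N}\Big)^{\alpha-1}e^{\alpha^2\beta^2N/2}.
\end{equation}
Suppose that $R_N'$, possibly depending on the environment, is another normalization with which the clock converges to the subordinator with exponent $\kappa\lambda^\alpha$, almost surely or in probability. Then $R_N'/R_N\to\kappa$ in the same sense.
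\end{corollary}

The next theorem concerns the dynamics $X$ itself.

\begin{theorem}\label{t:aging}
Let $B$, $G_{1-\alpha}$, $G_\alpha$ be independent, where $B$ is $\mathrm{Beta}(1-\alpha,\alpha)$ and $G_b$ is Gamma with shape $b$ and scale one. Under the assumptions of Theorem~\ref{t:main}, and with the same modes of convergence, for all $t,u>0$,
\begin{gather}
\frac{\tau_{X(tg_N)}}{t\,g_N\theta_N}\longrightarrow\frac{e^{\gE}}2\,\frac{B\,G_{1-\alpha}}{G_\alpha}
\qquad\text{in $P^\tau$-distribution},\label{e:depth}\\
P^\tau\big[X(tg_N)=X((t+u)g_N)\big]\longrightarrow
\frac{\sin\pi\alpha}{\pi}\int_0^{t/(t+u)}y^{\alpha-1}(1-y)^{-\alpha}\,dy.\label{e:arcsine}
\end{gather}
\end{theorem}

Finally, the condition $n_N\to\infty$ is necessary in Theorem~\ref{t:main}. On $(0,\infty)$ and $(0,\infty)^2$ define the measures
\begin{equation}\label{e:mu}
\mu(dk)=2e^{-k/a}\,\frac{dk}k,\qquad M(ds,dk)=\alpha s^{-1-\alpha}ds\,\mu(dk).
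\end{equation}

\begin{theorem}\label{t:end}
If $n_N\to n\in(0,\infty)$, let $(s_i,k_i)$ be a Poisson process with intensity $nM$. Then the $P^\tau$-law of $S_N$ converges in $\PP$-distribution to the law, given $(s_i,k_i)$, of the subordinator with the random Laplace exponent
\[
\lambda\mapsto\frac1{nC_\alpha}\sum_i\frac{\lambda s_ik_i}{\lambda s_i+k_i}.
\]
If $n_N\to0$, then $S_N\to0$ in probability.
\end{theorem}

\noindent We add some comments on these results.

1. Corollary~\ref{c:CW} proves the law of large numbers conjectured in \cite{CW17}, for every normalization with which the clock converges, and identifies the prefactor. That paper assumes $1/2<\alpha^2\beta^2/\beta_c^2<1$. We do not use its particular formula for $R_N$. The local time at a relevant trap is of order $u=1/\theta_N$, so the term $(\log u)^2/(2\beta^2N)$, which is dropped in the Laplace transform computation in the first arXiv version of \cite{CW17}, is of order $\log N$. This term is retained in \cite{G19}.

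\smallskip

2. If $\alpha\beta<\beta_c$, then $n_N$ grows exponentially and all convergences are almost sure. This covers every $\alpha\in(0,1)$ when $\beta\le\beta_c$. For $\beta>\beta_c$ put
\[
g_N^*=e^{\beta\beta_cN}\,\theta_N^{-1}\big(\sqrt{\log N}/N\big)^{\beta/\beta_c}.
\]
The Gaussian tail estimate gives $n_N\to(\beta\beta_c\sqrt\pi)^{-1}$ for $g_N=g_N^*$, and $n_N\to\infty$ if and only if $g_N/g_N^*\to0$. The results of \cite{G19} reach $\log g_N=\beta\beta_cN-C\sqrt{N\log N}$ with an unspecified $C$. The limit in Theorem~\ref{t:end} has the form of the clock of a weighted K-process, cf.\ \cite{FM08,JLT14}.

\smallskip

3. For the Metropolis dynamics started from the uniform distribution, on the scales treated there, \eqref{e:arcsine} is the main theorem of \cite{G19}. We obtain it by a different argument. Statement \eqref{e:depth} says that the energy at time $t$ is $-\beta^{-1}\log t-\sqrt Nh_N$ plus a term of order one with an explicit law. The leading order $\sqrt{2N\log N}$ of the shift is the threshold energy proposed in \cite{BBC18}.

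\smallskip

4. We do not treat the boundary cases $\alpha=0$ and $\alpha=1$ of \eqref{e:g}, where the limit is not expected to be a stable subordinator with index in $(0,1)$. The proofs use the independence of the energies, and say nothing about $p$-spin models.

\medskip

The proof has two parts. The first studies the effective conductance of a deep trap in the network $(c_{xy})$. Since the conductances are very broadly distributed, the current is controlled by bottlenecks at the percolation level $\theta_N$. This is the critical path picture of \cite{AHL71}. We show that the conductance, in units of $\theta_N$, has law approximately $\eps_N\mu$ away from zero. As in Stinchcombe's work on the Bethe lattice \cite{S74}, we use a near-critical recursion for Laplace transforms. Here it leads to a nonlocal quadratic equation, which turns out to have the solution $2\log(1+a\lambda)$. We compare the hypercube with trees, from above by the Harris inequality and from below by an embedding, and use perturbations of this solution as barriers.

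The second part identifies the Laplace exponent of the clock with a principal eigenvalue. Dirichlet--Neumann bracketing reduces this eigenvalue to a sum over traps, each contributing two conductances in series. This is in the spirit of the relation between small eigenvalues and capacities in \cite{BEGK02}. It needs no estimates on hitting times and no separate treatment of shallow traps. The only result that we import from the literature on the REM is the spectral gap bound of \cite{CW17}.

\medskip

Section~\ref{s:def} fixes the notation. Section~\ref{s:cond} determines the law of the effective conductance, and Section~\ref{s:conc} the empirical distribution of depths and conductances. Theorems~\ref{t:main} and~\ref{t:end} and Corollary~\ref{c:CW} are proved in Section~\ref{s:clock}, and Theorem~\ref{t:aging} in Section~\ref{s:aging}. The appendix verifies the solution of the limiting equation.

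\section{Definitions and notation}\label{s:def}

We usually drop the index $N$, and all inequalities are meant for $N$ large enough. Positive constants $c,C$ may change from line to line. They may depend on parameters fixed in the argument, but not on $N$. We write $d$ for the Hamming distance and $B(x,\ell)$ for closed balls. Set
\[
T=e^{\sqrt N},\qquad L=\lceil N^{4/5}\rceil,\qquad \omega=\frac1{T\theta}.
\]
The quantities $T$, $\theta$, $1/\eps$ and $|B(x,4L)|$ are $e^{o(N)}$, whereas $q\le e^{-cN}$. Note also that $\eps^2N\to\infty$. By Hoeffding's inequality, $Z_N\sim2^{N-1}$ almost surely.

For $f:\HH_N\to\RR$ define, with the first sum running over edges,
\[
D(f)=\sum_{\{u,v\}}c_{uv}(f(u)-f(v))^2,\qquad D_T(f)=D(f)+\frac1T\sum_um_uf(u)^2 .
\]
The Dirichlet form of $Y$ is $D/Z_N$. Let $\lambda_Y$ be its spectral gap.

\begin{proposition}[{\cite[Proposition~3.1]{CW17}}]\label{p:gap}
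There is $C<\infty$ such that $\PP$-a.s., for $N$ large enough, $\lambda_Y\ge N^{-C}$.
\end{proposition}

This is proved there for $c_{xy}=\tau_x\wedge\tau_y$. It extends to \eqref{e:c} because the two bounds differ by a factor of at most $2$. Consequently, almost surely and uniformly in $f$,
\begin{equation}\label{e:poinc}
D_T(f)\le(1+o(1))D(f)\qquad\text{whenever }\nu(f)=0 .
\end{equation}

We measure resistances in units of $1/\theta$ and put $r_y=\theta/\tau_y$. By \eqref{e:c}, the resistance $\theta/c_{uv}$ of an edge lies between $r_u\vee r_v$ and $r_u+r_v$. Let $\sigma$ be $N$ times the law of $r_y$. Then
\[
\sigma(dr)=\eps\exp\Big\{\frac{h\log r}{\beta\sqrt N}-\frac{\log^2r}{2\beta^2N}\Big\}\frac{dr}r .
\]
Using $h\le N\varphi(h)$ and the log-concavity of $\bar\Phi$, we get
\begin{equation}\label{e:sigma}
\begin{gathered}
\sigma((0,1])=1,\qquad \sigma((0,r])\le r^\eps,\qquad \sigma(dr)\le\eps(r\vee1)^\eps\frac{dr}r,\\
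\sigma(dr)=(1+o(1))\,\eps\,\frac{dr}r\quad\text{uniformly for }|\log r|\le N^{2/5}.
\end{gathered}
\end{equation}

We use two local versions of the effective conductance of $x$. The first is computed with $r_x$ replaced by $0$:
\[
k_x^+=\min\Big\{\sum_{\{u,v\}}\frac{(f(u)-f(v))^2}{r_u\vee r_v}+\omega\sum_uf(u)^2:\ f(x)=1,\ f(u)=0\text{ if }d(x,u)\ge L\Big\}.
\]
The second is computed with $\tau_x$ replaced by $\theta^2$:
\[
k_x^-=\min\Big\{\sum_{\{u,v\}\subset B(x,L)}\frac{(f(u)-f(v))^2}{r_u+r_v}+\omega\sum_{u\in B(x,L)}m_uf(u)^2:\ f(x)=1\Big\}.
\]
Clearly $0<k_x^-\le k_x^+$, and both depend only on the energies in $B(x,L)\setminus\{x\}$. The minimizer $f_x$ for $k_x^+$ takes values in $[0,1]$ and satisfies
\begin{equation}\label{e:dir}
D_T(f_x)\le\theta k_x^+ .
\end{equation}

Let $\cD=\{x:\tau_x\ge\sqrt g\}$ be the set of deep traps, so that $\PP[x\in\cD]\le e^{-cN}$. Let $\cI$ consist of those $x\in\cD$ for which $B(x,2L)$ contains no other deep trap. The balls $B(x,L)$, $x\in\cI$, are disjoint, and $\sqrt g\ge\theta^2$. Hence for every $f$,
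\begin{equation}\label{e:neu}
D_T(f)\ge\theta\sum_{x\in\cI}k_x^-f(x)^2 .
\end{equation}

Finally, we will use the following observation. For any finite family of nonnegative functions $f_i$, their maximum $f$ satisfies
\begin{equation}\label{e:max}
(f(u)-f(v))^2\le\sum_i(f_i(u)-f_i(v))^2,\qquad f(u)^2\le\sum_if_i(u)^2 .
\end{equation}

\section{Effective conductance of a deep trap}\label{s:cond}

The main result of this section is the following.

\begin{proposition}\label{p:cond}
Both measures $\eps^{-1}\PP[k_x^\pm\in\cdot\,]$ converge vaguely on $(0,\infty)$ to $\mu$. Moreover, for every $p\in(0,1)$ there is $C$ such that, for $N$ large enough,
\begin{equation}\label{e:tail}
\PP[k_x^\pm>t]\le C\eps\,t^{-p}\qquad\text{for all }t>0.
\end{equation}
\end{proposition}

\subsection{The limiting equation}

For $r>0$ and $\lambda\ge0$, let $\Sigma$ be the sum of a Poisson$(\lambda/r)$ number of independent exponential variables with mean $r$, and put $Q_rW(\lambda)=E[W(\Sigma)]$. This is the transition kernel of Feller's branching diffusion. It describes the addition of a resistance $r$ in series, because
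\begin{equation}\label{e:series}
E\big[1-e^{-k\Sigma}\big]=1-\exp\Big\{-\frac{\lambda}{r+1/k}\Big\}.
\end{equation}
In particular $Q_rQ_{r'}=Q_{r+r'}$. The variable $\Sigma$ has mean $\lambda$ and variance $2\lambda r$. If $W$ is concave and nondecreasing with $W(0)=0$, and $p\in(0,1)$, then
\begin{equation}\label{e:Q}
0\le W(\lambda)-Q_rW(\lambda)\le W(\lambda)\sqrt{2r/\lambda},\qquad Q_r[\lambda^p]\le\lambda r^{p-1}.
\end{equation}
The first statement follows from Jensen's inequality and $W(\Sigma)\ge W(\lambda)(1\wedge\Sigma/\lambda)$. The second follows from the subadditivity of $\lambda^p$. For $2\le\rho\le\infty$ define
\[
\cL_\rho W=\int_0^\rho\big(Q_rW-\Ind{r\le2}W\big)\frac{dr}r,\qquad \cL=\cL_\infty .
\]
If $W$ is as above and $W\le C\lambda^p$, the integral converges locally uniformly in $\lambda>0$, by \eqref{e:Q}. Let
\[
\Psi_b(\lambda)=2\log(1+b\lambda)=\int_0^\infty(1-e^{-\lambda k})\,2e^{-k/b}\,\frac{dk}k .
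\]
The next lemma, proved in the appendix, shows that $\Psi_a$ solves $\cL\Psi=\frac12\Psi^2$.

\begin{lemma}\label{l:id}
For $b>0$ and $p\in(0,1)$, with a constant $c_p\in\RR$,
\[
\cL\Psi_b=\tfrac12\Psi_b^2+\log(a/b)\,\Psi_b,\qquad \cL[\lambda^p]=(\log\lambda+c_p)\lambda^p .
\]
\end{lemma}

\subsection{Upper bound}

\begin{lemma}\label{l:up}
Fix $b>a$ and $p\in(0,1)$. For every sufficiently small $\eta>0$ and all $N$ large enough,
\[
\EE\big[1-e^{-\lambda k_x^+}\big]\le\eps\big(\Psi_b(\lambda)+\eta\lambda^p\big)\qquad\text{for all }\lambda>0 .
\]
\end{lemma}

\begin{proof}
Put $W=\Psi_b+\eta\lambda^p$. By Lemma~\ref{l:id},
\[
\cL W-\tfrac12W^2\le-\log(b/a)\Psi_b+\eta\lambda^p(\log\lambda+c_p-\Psi_b).
\]
The last bracket is negative outside a compact subset of $(0,\infty)$ that does not depend on $\eta$. So for small $\eta$,
\begin{equation}\label{e:strict}
\cL W-\tfrac12W^2<0\qquad\text{on }(0,\infty).
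\end{equation}

\emph{Step 1: a recursive inequality.} For $y\in A\subset\HH_N$ and $n\ge1$, let $K_n(y,A)$ be the minimum of
\[
\sum_{\{u,v\}\subset A}\frac{(f(u)-f(v))^2}{r_u\vee r_v}+\omega\sum_{u\in A}f(u)^2
\]
over all $f$ with $f(y)=1$ and $f(u)=0$ for $d(y,u)\ge n$. Put $K_0=\infty$. We claim that
\begin{equation}\label{e:rec}
K_n(y,A)\le\omega+\sum_{z\in A,\ z\sim y}\Big(r_y\vee r_z+\frac1{K_{n-1}(z,A\setminus\{y\})}\Big)^{-1}.
\end{equation}
For $n=1$ this is an equality. For $n\ge2$, multiply the minimizer for $K_{n-1}(z,A\setminus\{y\})$ by the constant that is optimal for this network in series with the edge $\{y,z\}$. Take the maximum of these functions over $z$, extend it by $f(y)=1$, and apply \eqref{e:max}.

Let $u_n(\lambda,r)$ be the maximum over deterministic $A$ and $y$ of $\EE[1-e^{-\lambda K_n(y,A)}]$, computed with $r_y$ frozen at the value $r\ge0$. It is nonincreasing in $r$. We write $u_n(\lambda)=u_n(\lambda,0)$, so that $\EE[1-e^{-\lambda k_x^+}]\le u_L(\lambda)$.

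Every summand in \eqref{e:rec} is a nondecreasing function of the independent variables $\tau_v$. By the Harris inequality, the Laplace transform of the sum is at least the product of the Laplace transforms of the summands. Conditioning on $r_z$ and using \eqref{e:series}, we obtain for $n\ge2$
\begin{equation}\label{e:urec}
u_n(\lambda,r)\le\omega\lambda+\Theta\Big(\int Q_{r\vee r'}[u_{n-1}(\cdot,r')](\lambda)\,\sigma(dr')\Big).
\end{equation}
Here $\Theta(v)=1-(1-v/N)_+^N$. This function is concave and nondecreasing. It satisfies $\Theta(v)\le v$ for all $v\ge0$, $\Theta(v)\le v(1-v/8)$ for $v\le2$, and $\Theta(v)=v-(\frac12+o(1))v^2$ as $v\to0$ and $N\to\infty$.

\smallskip
\emph{Step 2: contraction.} We show that there is $c>0$ such that, for every $\zeta\ge1$,
\begin{equation}\label{e:contr}
u_{n-1},\,u_{n-2}\le\zeta\eps W\quad\Longrightarrow\quad u_n\le(1-c\eps)\zeta\eps W .
\end{equation}
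The conclusion is trivial where $\eps W(\lambda)\ge2$. For the remaining $\lambda$ we have $\lambda\le N^{1/p}$, and thus $\omega\lambda=o(\eps^2W(\lambda))$ uniformly. Apply \eqref{e:urec} to $u_n$, and bound $u_{n-1}(\cdot,r)$ either by $u_{n-1}$ or by \eqref{e:urec} again. This gives $u_n\le\omega\lambda+\zeta\,\Theta(\eps U)$, where
\begin{equation}\label{e:U}
U(\lambda)=\int\min\Big\{Q_rW(\lambda),\ \frac{\omega\lambda}\eps+\int Q_{r+(r\vee r')}W(\lambda)\,\sigma(dr')\Big\}\,\sigma(dr).
\end{equation}
It suffices to prove $\Theta(\eps U)\le(1-2c\eps)\eps W$.

We have $\eta\lambda^p\le W\le C\lambda^p$. Using the first entry of the minimum, \eqref{e:Q} and \eqref{e:sigma},
\[
U(\lambda)\le\sigma((0,\lambda])W(\lambda)+C\lambda\int_\lambda^\infty r^{p-1}\sigma(dr)\le(\lambda^\eps+C\eps)W(\lambda).
\]
For $\lambda$ below a small constant $\lambda_0$ this is at most $(1-\eps)W$, which is enough. For $\lambda\ge1$, the concavity of $\Theta$ gives
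\[
\Theta(\eps U)\le\big(1+\eps(2\log\lambda+C)\big)\big(1-\eps W/8\big)\eps W .
\]
Since $W\ge\eta\lambda^p$, this is at most $(1-\eps)\eps W$ for $\lambda$ above a large constant $\lambda_1$.

It remains to consider $\lambda\in[\lambda_0,\lambda_1]$. Fix a small $\delta>0$. For $r\in[\delta,1/\delta]$ we have $\sigma((0,r])=1+o(1)$, and the values $r'>r$ contribute $O(\eps)$ to the inner integral in \eqref{e:U}. So the second entry of the minimum is $Q_{2r}W(\lambda)+o(1)$, uniformly. For $r<\delta$ the minimum is at most $W(\lambda)$, and for $r>1/\delta$ it is at most $Cr^{p-1}$. Since $\sigma((0,1])=1$, it follows that
\[
\frac{U-W}\eps\le\int_\delta^{1/\delta}\big(Q_{2r}W-\Ind{r\le1}W\big)\frac{dr}r+C\delta^{(1-p)/2}+o(1).
\]
Letting $\delta\to0$ we find $U\le W+\eps(\cL W+o(1))$. Hence
\[
\Theta(\eps U)\le\eps W+\eps^2\big(\cL W-\tfrac12W^2+o(1)\big)
\]
uniformly on $[\lambda_0,\lambda_1]$. Now \eqref{e:strict} and continuity prove \eqref{e:contr}.

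\smallskip
\emph{Step 3: a rough bound to start from.} Let $s\ge1$. Call a self-avoiding path from $y$ good if all its vertices $z\ne y$ satisfy $1/r_z>s$. By \eqref{e:sigma}, the expected number of good paths of length $i$ is at most $s^{-\eps i}$. Each summand in \eqref{e:rec} is at most $\min\{1/r_z,K_{n-1}(z,A\setminus\{y\})\}$. Iterating, we see that if there is no good path of length $n$, then $K_n(y,A)$ is at most $\omega+Ns$ times the number of good paths of length less than $n$. Take $t\ge1$, $s=t^{(1-p)/2}$ and $L/3\le n\le L$. Since $\eps L\to\infty$,
\[
\PP[K_n(y,A)>t]\le s^{-\eps n}+2NLs/t\le3N^2t^{-(1+p)/2}.
\]
Therefore $u_n\le CN^2\lambda^p\le N^3\eps W$ for these $n$. By \eqref{e:contr}, the factor $N^3$ is multiplied by $1-c\eps$ every two steps until it reaches $1$. As $N^3(1-c\eps)^{L/4}\to0$, we conclude that $u_L\le\eps W$.
\end{proof}

\subsection{Lower bound}

We first construct a bounded approximate subsolution.

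\begin{lemma}\label{l:sub}
Let $\eta\in(0,1)$, $\delta=(\eta/30)^2$ and $W=\Psi_a-\Psi_{a\delta}$. There are $\rho\in[2,\infty)$ and $C$ such that, on $(0,\infty)$,
\[
\cL_\rho W\ge\tfrac12W^2-\tfrac\eta{10}W,\qquad 0\le W-Q_rW\le CrW\quad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
We have $W(\lambda)=\int(1-e^{-\lambda k})\mu'(dk)$ with a positive measure $\mu'\le\mu$. In particular $W$ is concave and increasing. By \eqref{e:series} and the concavity of $1-e^{-\lambda k}$ in $k$,
\[
W-Q_rW\le r\int k(1-e^{-\lambda k})\mu(dk)\le Cr(1\wedge\lambda)\le CrW .
\]
Put $\ell=\log(1/\delta)$, so that $W(\infty)=2\ell$. Lemma~\ref{l:id} gives
\[
\cL W=\tfrac12W^2+(W-\ell)\Psi_{a\delta}.
\]
One checks that $W(\lambda)=\ell$ at $a\lambda=\delta^{-1/2}$. For smaller $\lambda$, concavity gives $W\ge\ell a\lambda\sqrt\delta$, and so $\ell\Psi_{a\delta}\le2\sqrt\delta\,W$. Thus $\cL W\ge\frac12W^2-2\sqrt\delta\,W$ everywhere.

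Choose $\rho_0$ with $\log(\rho_0/2)>\ell$. As $\lambda\to\infty$, $\cL_{\rho_0}W\to2\ell\log(\rho_0/2)>\frac12W(\infty)^2$. Since $\cL_\rho W$ increases with $\rho$, there is $\lambda_1$ such that the claim holds for all $\lambda\ge\lambda_1$ and $\rho\ge\rho_0$. For $\lambda\le\lambda_1$ we use $Q_rW\le2\ell\,P[\Sigma>0]\le2\ell\lambda/r$. This gives $\cL W-\cL_\rho W\le2\ell\lambda/\rho\le\sqrt\delta\,W$ once $\rho$ is large.
\end{proof}

\begin{lemma}\label{l:low}
For every $\lambda>0$, $\ \liminf_{N\to\infty}\eps^{-1}\EE[1-e^{-\lambda k_x^-}]\ge\Psi_a(\lambda)$.
\end{lemma}

\begin{proof}
Take $\eta,W,\rho$ as in Lemma~\ref{l:sub}. For $0\le\ell\le L$ put
\[
j_\ell=\eta(1+\eps\ell/5),\qquad N_\ell=N-6\ell-\lceil\sqrt N\rceil .
\]
Then $j_\ell\le N^{1/3}$. Because $\eps^2N\to\infty$, we also have
\begin{equation}\label{e:loss}
N_\ell/N\ge1-\eps j_\ell/10 .
\end{equation}

\emph{Step 1: embedding a tree.} Call $d(x,v)$ the level of $v$. A vertex $v$ of level $\ell\ge1$ is open if $2r_v\le\rho e^{j_\ell}$. By \eqref{e:sigma} this has probability at most $2/N$. The root $x$ is declared open. Let $v$ be open, of level $\ell$. A neighbor $w$ of $v$ of level $\ell+1$ is private to $v$ if $w$ has no other open neighbor of level $\ell$. Let $\Delta_v$ count the open vertices of level $\ell$ at distance $2$ from $v$. Each of them shares exactly one neighbor of level $\ell+1$ with $v$. So $v$ has at least $N-\ell-\Delta_v$ private neighbors.

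There are at most $\ell N$ vertices that can contribute to $\Delta_v$, whence $\EE[e^{\Delta_v}]\le e^{7\ell/2}$. None of them lies on a level-increasing path from $x$ to $v$. The expected number of open level-increasing paths of length $\ell$ from $x$ is at most $2^\ell$. Hence the probability that such a path, of some length $\ell<L$, ends at a vertex with fewer than $N_\ell$ private neighbors is at most
\begin{equation}\label{e:fail}
\sum_{\ell\ge0}2^\ell e^{7\ell/2}e^{-5\ell-\sqrt N}\le Ce^{-\sqrt N}.
\end{equation}

We grow a tree from $x$ up to generation $L$. The candidates of a vertex of generation $\ell$ are its first $N_\ell$ private neighbors, in a fixed order, and its children are the open candidates. If there are too few private neighbors, we add fictitious candidates with fresh independent values of $r$, and give these only fictitious candidates in turn. The candidate sets are disjoint, and they are determined by the variables of levels up to $\ell$. So the result is exactly a Galton--Watson tree in which each vertex of generation $\ell$ has $N_\ell$ candidates with i.i.d.\ marks $r$. Outside an event of probability at most \eqref{e:fail}, it is a subgraph of $B(x,L)$.

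Give the edge from each $v$ to its parent the resistance $2r_v$, and join each vertex of generation $L$ to the ground by a conductance $\omega$. Note that open vertices have $m_v=1$. Let $K$ be the effective conductance from $x$ to the ground. The unit current flows away from the root. Let $I_v$ be its value on the edge entering $v$, with $I_x=1$. The squares of the currents leaving $v$ sum to at most $I_v^2$, so
\[
\sum_{v\ne x}(r_v+r_{\mathrm{parent}(v)})I_v^2\le r_x+\sum_{v\ne x}2r_vI_v^2 .
\]
In the definition of $k_x^-$ we have $r_x=1/\theta$. Thomson's principle \cite[Chapter~2]{LP} therefore gives
\begin{equation}\label{e:thomson}
k_x^-\ge(1/\theta+1/K)^{-1}
\end{equation}
whenever the tree is a subgraph of $B(x,L)$.

\smallskip
\emph{Step 2: the recursion on the tree.} Let $v_\ell(\lambda)=\EE[1-e^{-\lambda K^{(\ell)}}]$, where $K^{(\ell)}$ is the conductance from a vertex of generation $\ell$ to the ground through its descendants. Then $v_L=1-e^{-\omega\lambda}$. By \eqref{e:series},
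\begin{equation}\label{e:vrec}
v_\ell\ge1-\exp\Big\{-\frac{N_\ell}N\cK_{j_{\ell+1}}v_{\ell+1}\Big\},\qquad\text{where }\ \cK_jv=\int_{2r\le\rho e^j}Q_{2r}v\,\sigma(dr).
\end{equation}
Put $W_j(\lambda)=W(e^{-j}\lambda)$, and let $\sigma_j$ be the image of $\sigma$ under $r\mapsto2e^{-j}r$. By scaling,
\[
\cK_jW_j(\lambda)=\sigma((0,e^j])\,W_j(\lambda)+\int_0^\rho\big(Q_rW-\Ind{r\le2}W\big)(e^{-j}\lambda)\,\sigma_j(dr).
\]
Let $\eta\le j\le N^{1/3}$. By \eqref{e:sigma}, $\sigma((0,e^j])=1+(1+o(1))\eps j$. The density of $\sigma_j$ with respect to $\eps\,dr/r$ is at most $1+o(1)$ on $(0,\rho]$ and equals $1+o(1)$ on $[1/N,\rho]$. By Lemma~\ref{l:sub}, the integrand is bounded in absolute value by $CrW_j(\lambda)$. The integral is thus $\eps\,\cL_\rho W(e^{-j}\lambda)+o(\eps)W_j(\lambda)$, and uniformly in $j$ and $\lambda$,
\begin{equation}\label{e:onestep}
\cK_jW_j\ge W_j\big(1+\tfrac45\eps j+\tfrac12\eps W_j\big).
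\end{equation}

Define
\[
w_\ell=\eps\zeta_\ell W_{j_\ell},\qquad \zeta_\ell=\exp\Big\{-\frac\eps5\sum_{i<\ell}j_i\Big\}.
\]
We show by downward induction that $v_\ell\ge w_\ell$. We have $\zeta_L\le e^{-N^{3/5}}=o(\omega)$ and $W\le C(1\wedge\lambda)$, so $w_L\le v_L$. Suppose that $v_{\ell+1}\ge w:=w_{\ell+1}$, and write $j=j_{\ell+1}$. Note that $w=O(\eps)$ and $\eta\eps\le\eps j=o(1)$. By \eqref{e:loss} and \eqref{e:onestep},
\[
\frac{N_\ell}N\cK_jv_{\ell+1}\ge w\big(1+\tfrac35\eps j+\tfrac12w\big).
\]
With $1-e^{-y}\ge y-y^2/2$, \eqref{e:vrec} yields $v_\ell\ge(1+\eps j/2)w_{\ell+1}$. On the other hand, the concavity of $W$ gives
\[
w_{\ell+1}\ge e^{-\eps j_\ell/5}e^{-\eta\eps/5}w_\ell\ge e^{-2\eps j/5}w_\ell .
\]
So $v_\ell\ge w_\ell$, which completes the induction.

Combining $v_0\ge w_0$ with \eqref{e:fail}, \eqref{e:thomson} and \eqref{e:Q}, we obtain
\[
\EE[1-e^{-\lambda k_x^-}]\ge Q_{1/\theta}w_0(\lambda)-Ce^{-\sqrt N}=\eps\big(W(e^{-\eta}\lambda)+o(1)\big).
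\]
Letting $\eta\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cond}]
By Lemmas~\ref{l:up} and~\ref{l:low}, $\eps^{-1}\EE[1-e^{-\lambda k_x^\pm}]\to\Psi_a(\lambda)$ for every $\lambda>0$. Taking differences at $\lambda+1$ and $\lambda$, we see that the Laplace transforms of the measures $(1-e^{-k})\eps^{-1}\PP[k_x^\pm\in dk]$ converge to that of $(1-e^{-k})\mu(dk)$. This gives the vague convergence. The bound \eqref{e:tail} follows from Lemma~\ref{l:up} with $\lambda=1/t$, since $\Psi_b\le C\lambda^p$.
\end{proof}

\section{Concentration of the trap measure}\label{s:conc}

Let $s_x=\tau_x/(g\theta)$, and consider the point measures
\[
\Pi^+=\sum_{x\in\HH_N}\delta_{(s_x,k_x^+)},\qquad \Pi^-=\sum_{x\in\cI}\delta_{(s_x,k_x^-)} .
\]
We call a continuous function $F$ on $(0,\infty)^2$ admissible if $|F(s,k)|\le C(s\wedge k)$. The main example is
\[
F_\lambda(s,k)=\frac{\lambda sk}{\lambda s+k},\qquad\text{for which}\quad M(F_\lambda)=C_\alpha\lambda^\alpha .
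\]
Indeed, the integral over $s$ equals $\Gamma(1+\alpha)\Gamma(1-\alpha)\lambda^\alpha k^{1-\alpha}$, and $\int k^{1-\alpha}\mu(dk)=2a^{1-\alpha}\Gamma(1-\alpha)$.

\begin{proposition}\label{p:conc}
Let $F$ be admissible.
\begin{enumerate}[(i)]
\item $\EE[\Pi^\pm(F)]/n_N\to M(F)$.
\item If $n_N\to\infty$, then $\Pi^\pm(F)/n_N\to M(F)$ in probability. If $\log n_N/\log N\to\infty$, this holds almost surely.
\item If $n_N\to n\in(0,\infty)$, then $\Pi^-(F)$ converges in law to $\sum_iF(s_i,k_i)$, jointly for finitely many $F$, where $(s_i,k_i)$ is as in Theorem~\ref{t:end}.
\item If $n_N\to0$, then $\Pi^+(F)/n_N\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Gaussian tail estimate and the log-concavity of $\bar\Phi$, there is a sequence $\alpha_N\to\alpha$ such that
\begin{equation}\label{e:stail}
\PP[s_x>t]\sim qt^{-\alpha}\ \text{ for fixed }t,\qquad \PP[s_x>t]\le qt^{-\alpha_N}\ \text{ for all }t>0 .
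\end{equation}
For small $\delta>0$ we have
\[
s\wedge k\le\big(s^{\alpha-\delta}\wedge s^{\alpha+\delta}\big)\big(k^{1-\alpha-\delta}+k^{1-\alpha+\delta}\big).
\]
The variables $s_x$ and $k_x^\pm$ are independent. Hence \eqref{e:stail} and \eqref{e:tail} give $c_0>0$ such that, with $\square_A=[1/A,A]^2$ and for all $A\ge1$,
\begin{equation}\label{e:UI}
\EE\big[s_x\wedge k_x^\pm;\ (s_x,k_x^\pm)\notin\square_A\big]\le C\eps qA^{-c_0}.
\end{equation}
By Proposition~\ref{p:cond}, the law of $(s_x,k_x^\pm)$ divided by $\eps q$ converges vaguely to $M$. Together with \eqref{e:UI} this proves (i) for $\Pi^+$.

For $\Pi^-$ we must also check that the restriction to $\cI$ is harmless. Let $A$ be at most a power of $N$. Then $s_x\ge1/A$ implies $x\in\cD$, and
\[
\PP[s_x\ge1/A,\ x\notin\cI]\le qA\,|B(x,2L)|\,e^{-cN}.
\]
So the restriction changes the mean of the sum over $\square_A$ by $o(n_N)$, and (i) follows.

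For (ii), take $A=n_N^{1/2}\wedge N^{3/c_0}$. By \eqref{e:UI} and Markov's inequality, the points outside $\square_A$ contribute more than $\eta n_N$ with probability at most $CA^{-c_0}/\eta$. In the remaining sum, the term of $x$ is bounded by $CA\Ind{s_x\ge1/A}$ and depends only on the energies in $B(x,2L)$. The variance of that sum is therefore at most
\[
CAn_N+C2^N|B(x,4L)|A^4q^2\le n_N^2\big(Cn_N^{-1/2}+e^{-cN}\big).
\]
Chebyshev's inequality gives convergence in probability. If $\log n_N/\log N\to\infty$, both error probabilities are summable.

In case (iii), $q=2^{-N+o(N)}$. For a relatively compact $M$-continuity set $O$, the count $\Pi^-(O)$ is a sum of indicators with dependency neighborhoods $B(x,4L)$. By the Chen--Stein bound \cite[Theorem~1]{AGG89}, its total variation distance from the Poisson law with the same mean is at most a constant times the sum, over dependent pairs, of the products of the probabilities and of the joint probabilities for distinct sites. This is at most $C2^N|B(x,4L)|q^2\to0$. The mean tends to $nM(O)$. By Kallenberg's criterion, $\Pi^-$ converges in law to the Poisson process in the vague topology, and \eqref{e:UI} extends the convergence to admissible functions.

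In case (iv), $\PP[\Pi^+(\square_A)>0]\le C_An_N\to0$ for fixed $A$, and \eqref{e:UI} controls the rest.
\end{proof}

By approximation with a countable family of functions, the almost sure convergence in (ii) holds for all admissible $F$ simultaneously. If only $n_N\to\infty$ is assumed, every subsequence has a further subsequence along which this is true. In the proofs of Theorems~\ref{t:main} and~\ref{t:aging} we may therefore work with a fixed environment for which
\begin{equation}\label{e:LLN}
\Pi^\pm(F)/n_N\to M(F)\qquad\text{for all admissible }F .
\end{equation}

\section{Convergence of the clock process}\label{s:clock}

Let $\mathcal G$ be the generator of $Y$. For $\lambda>0$, the operator $H_\lambda=-\mathcal G+\lambda(1\vee\tau)/g$ is self-adjoint on $L^2(\nu)$. Since $m_x(1\vee\tau_x)=\tau_x$, its quadratic form is $\cE_\lambda/Z_N$, where
\[
\cE_\lambda(\psi)=D(\psi)+\frac\lambda g\sum_x\tau_x\psi(x)^2=D(\psi)+\theta\sum_x\lambda s_x\psi(x)^2 .
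\]
Let $\Lambda(\lambda)$ be the smallest eigenvalue of $H_\lambda$, and let
\[
\cC(\lambda)=\min\{\cE_\lambda(\psi):\nu(\psi)=1\}.
\]

\begin{proposition}\label{p:eig}
$\PP$-a.s., for every $\lambda>0$,
\begin{equation}\label{e:bracket}
(1-o(1))\,\theta\,\Pi^-(F_\lambda)\le\cC(\lambda)\le(1+o(1))\,\theta\,\Pi^+(F_\lambda).
\end{equation}
Moreover $Z_N\Lambda(\lambda)\sim\cC(\lambda)$ and, for $N$ large enough,
\begin{equation}\label{e:semi}
\Lambda(\lambda)\le e^{-cN},\qquad \sup_{t\ge0}\big\|e^{-tH_\lambda}1-e^{-t\Lambda(\lambda)}\big\|_{L^2(\nu)}\le e^{-cN}.
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{p:conc}(i) and the Borel--Cantelli lemma give $\Pi^+(s\wedge k)\le N^2n_N$ eventually, almost surely. Hence $T\theta\,\Pi^+(F_\lambda)/Z_N\le e^{-cN}$.

For the upper bound let $b_x=\lambda s_x/(\lambda s_x+k_x^+)$ and $f=\max_xb_xf_x$. By \eqref{e:max} and \eqref{e:dir},
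\[
D_T(f)+\theta\sum_x\lambda s_x(1-f(x))^2\le\theta\sum_x\big(b_x^2k_x^++\lambda s_x(1-b_x)^2\big)=\theta\,\Pi^+(F_\lambda).
\]
In particular $\nu(f)^2\le TD_T(f)/Z_N\to0$. The test function $(1-f)/(1-\nu(f))$ gives the upper bound in \eqref{e:bracket}.

For the lower bound let $\nu(\psi)=1$. Apply \eqref{e:poinc} and \eqref{e:neu} to $1-\psi$, and complete the square. With $\psi_x^*=k_x^-/(\lambda s_x+k_x^-)$,
\begin{equation}\label{e:stab}
\begin{split}
(1+o(1))\,\cE_\lambda(\psi)&\ge\theta\sum_{x\in\cI}\big(k_x^-(1-\psi(x))^2+\lambda s_x\psi(x)^2\big)\\
&=\theta\,\Pi^-(F_\lambda)+\theta\sum_{x\in\cI}(\lambda s_x+k_x^-)(\psi(x)-\psi_x^*)^2 .
\end{split}
\end{equation}
This proves \eqref{e:bracket}.

Let $\chi>0$ be the principal eigenfunction, with $\nu(\chi^2)=1$. The variational formulas give $Z_N\Lambda\le\cC\le Z_N\Lambda/\nu(\chi)^2$. The first of these inequalities shows that $\Lambda\le e^{-cN}$. By Proposition~\ref{p:gap},
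\[
\tfrac12\|1-\chi\|^2=1-\nu(\chi)\le1-\nu(\chi)^2\le\Lambda/\lambda_Y\le e^{-cN}.
\]
So $Z_N\Lambda\sim\cC$. Finally, $e^{-tH_\lambda}$ is a contraction, and therefore $\|e^{-tH_\lambda}1-e^{-t\Lambda}\|\le2\|1-\chi\|$.
\end{proof}

The next lemma removes the dependence on the initial distribution.

\begin{lemma}\label{l:start}
Let the initial distribution be $\nu$ or a deterministic $\xi=\xi_N$. Then $\PP$-a.s., $S(T)/g\to0$ in $P^\tau$-probability, and the total variation distance between the law of $Y_T$ and $\nu$ tends to zero.
\end{lemma}

\begin{proof}
The distance is at most $(\min_x\nu_x)^{-1/2}e^{-T\lambda_Y}$. This tends to zero, because $\min_x\nu_x\ge e^{-CN}$ eventually.

Let $f(y)=E^\tau_y[1-e^{-S(T)/g}]=1-e^{-TH_1}1(y)$. By \eqref{e:semi} there is $c>0$ such that the event $\mathcal A_N=\{\nu(f)\le e^{-2cN}\}$ occurs eventually, almost surely. This settles the case of $\nu$. The event $\mathcal A_N$ is invariant under the translations of the hypercube. Hence for every $y$,
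\[
\EE[m_yf(y);\mathcal A_N]=2^{-N}\EE[Z_N\nu(f);\mathcal A_N]\le e^{-2cN}.
\]
It follows that $\EE[\xi(f);\mathcal A_N]\le e^{-cN}+\PP[m_y<e^{-cN}]$. This is summable, so $\xi(f)\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:end}]
First start from $\nu$. Let $0=u_0<u_1<\dots<u_m$ and $\lambda_1,\dots,\lambda_m>0$, and put $\delta_i=u_i-u_{i-1}$. By the Feynman--Kac formula and \eqref{e:semi}, almost surely,
\begin{equation}\label{e:fdd}
\begin{split}
E^\tau_\nu\Big[e^{-\sum_i\lambda_i(S_N(u_i)-S_N(u_{i-1}))}\Big]
&=\big\langle1,\ e^{-\delta_1RH_{\lambda_1}}\cdots e^{-\delta_mRH_{\lambda_m}}1\big\rangle_\nu\\
&=\prod_ie^{-\delta_iR\Lambda(\lambda_i)}+o(1).
\end{split}
\end{equation}
For another initial distribution, Lemma~\ref{l:start} lets us couple $Y_{T+\cdot}$ with a stationary chain, with probability tending to one. The two clocks at time $tR$ then differ by $S(T)$ and by an increment of the stationary clock over a time $T$. Both are $o(g)$ in probability. So the last expression in \eqref{e:fdd} is valid for all allowed initial distributions.

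By Proposition~\ref{p:eig}, \eqref{e:R} and $Z_N\sim2^{N-1}$,
\[
(1-o(1))\frac{\Pi^-(F_\lambda)}{C_\alpha n_N}\le R\Lambda(\lambda)\le(1+o(1))\frac{\Pi^+(F_\lambda)}{C_\alpha n_N}.
\]
Under \eqref{e:LLN} both sides tend to $\lambda^\alpha$. So the finite-dimensional distributions of $S_N$ converge to those of $V_\alpha$. For nondecreasing processes starting at zero with a stochastically continuous limit, this implies convergence in the $M_1$-topology \cite[Chapter~12]{W02}. Theorem~\ref{t:main} follows.

Suppose now that $n_N\to n\in(0,\infty)$. The difference $\Pi^+(F_\lambda)-\Pi^-(F_\lambda)$ is nonnegative, and its mean tends to zero by Proposition~\ref{p:conc}(i). By part (iii), the variables $R\Lambda(\lambda)$, $\lambda$ rational, converge jointly in law to the exponent in Theorem~\ref{t:end}. Using the Skorohod representation, we conclude from \eqref{e:fdd} as before. If $n_N\to0$, part (iv) gives $R\Lambda(\lambda)\to0$ in probability.
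\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:CW}]
For this $g_N$, the Gaussian tail estimate gives
\[
q=\bar\Phi\Big(\frac{\log g}{\beta\sqrt N}+h\Big)\sim e^{-\alpha^2\beta^2N/2}\,\theta^{-\alpha}e^{-h^2/2}.
\]
Thus $n_N$ grows exponentially and Theorem~\ref{t:main} applies. From $\varphi(h)\sim h/N$ and $h^2\sim2\log N$ we get
\[
\eps e^{-h^2/2}\sim\frac{2\sqrt{2\pi}\,\log N}{\beta N^{3/2}}.
\]
Inserting this into \eqref{e:R} yields \eqref{e:explicit}. The monotone functions $t\mapsto E^\tau[e^{-S_N(t)}]$ converge to $e^{-t}$ uniformly on $[0,\infty)$. Evaluating them at $t=R_N'/R_N$ proves the last claim.
\end{proof}

\section{Aging and the depth of the occupied trap}\label{s:aging}

In this section we prove Theorem~\ref{t:aging}. We fix an environment satisfying \eqref{e:LLN} and the almost sure statements of Sections~\ref{s:def} and~\ref{s:clock}. Then $\cC(\lambda)\sim\theta n_NM(F_\lambda)$. We abbreviate $k_x=k_x^-$.

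Put $\eta_N=\big((\Pi^+(F_1)-\Pi^-(F_1))/n_N\big)^{1/2}$, which tends to zero, and let
\[
\cJ=\{x\in\cI:\ k_x^+\le(1+\eta_N)k_x\}.
\]
Fix $A>1$. Each $x\in\cI\setminus\cJ$ with $(s_x,k_x)\in\square_A$ contributes at least $c\eta_N$ to $\Pi^+(F_1)-\Pi^-(F_1)$, and all contributions are nonnegative. So there are only $o(n_N)$ such vertices.

\begin{lemma}\label{l:return}
Uniformly in $t\ge0$ and in $x\in\cJ$ with $(s_x,k_x)\in\square_A$,
\[
P^\tau_x[X(tg)=x]=e^{-tk_x/s_x}+o(1).
\]
\end{lemma}

\begin{proof}
The chain $X$ has Dirichlet form $D$ with respect to the measure $\tau$. The variational formula for its resolvent reads
\[
\int_0^\infty e^{-\lambda t}P_x^\tau[X(tg)=x]\,dt=\frac{\theta s_x}{\min\{\cE_\lambda(\psi):\psi(x)=1\}}.
\]
We claim that the minimum is $\theta(\lambda s_x+k_x+o(1))$. Since $x$ is the only deep trap in $B(x,L)$, \eqref{e:dir} gives
\[
\cE_\lambda(f_x)\le\theta(\lambda s_x+k_x^+)+\lambda g^{-1/2}|B(x,L)|,
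\]
which is the upper bound. The minimizer $\psi$ thus satisfies $\cC(\lambda)\nu(\psi)^2\le\cE_\lambda(\psi)=O(\theta)$. As $n_N\to\infty$, this forces $\nu(\psi)\to0$. Applying \eqref{e:poinc} and \eqref{e:neu} to $\psi-\nu(\psi)$ gives $D(\psi)\ge(1-o(1))\theta k_x$, which is the lower bound.

The Laplace transform is therefore $(\lambda+k_x/s_x)^{-1}+o(1)$ for each $\lambda>0$. By reversibility, $t\mapsto P_x^\tau[X(tg)=x]$ is nonincreasing, and it equals $1$ at $t=0$. Consider any sequence of vertices along which $k_x/s_x$ converges. Helly's theorem and the uniqueness of Laplace transforms give pointwise convergence to the corresponding exponential, and monotonicity makes it uniform in $t$. The lemma follows by compactness of $\square_A$.
\end{proof}

Define sub-probability measures $p_t^N$ on $(0,\infty)^2$ by
\[
p_t^N(F)=\sum_{x\in\cJ}F(s_x,k_x)\,P^\tau[X(tg)=x],
\]
and let $p_t$ be the law of $(taBG_{1-\alpha}/G_\alpha,\ aG_{1-\alpha})$.

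\begin{lemma}\label{l:law}
For every $t>0$, $p_t^N$ converges weakly to $p_t$. In particular $P^\tau[X(tg)\in\cJ]\to1$.
\end{lemma}

\begin{proof}
Let $\mathbf e$ be an independent exponential variable with rate $\lambda$. The minimizer for $\cC(\lambda)$ is $\psi=H_\lambda^{-1}1/\nu(H_\lambda^{-1}1)$, and $\cC(\lambda)=Z_N/\nu(H_\lambda^{-1}1)$. By the time change and reversibility,
\[
P_\nu^\tau[X(\mathbf eg)=x]=\frac{\lambda\tau_x}{gZ_N}\,H_\lambda^{-1}1(x)=\frac{\theta\lambda s_x\psi(x)}{\cC(\lambda)}.
\]
By \eqref{e:stab}, $\sum_{x\in\cI}\lambda s_x(\psi(x)-\psi_x^*)^2=o(n_N)$. Let $F\ge0$ be continuous with compact support. The Cauchy--Schwarz inequality allows us to replace $\psi(x)$ by $\psi_x^*$ in the sum against $F$, and $\lambda s_x\psi_x^*=F_\lambda(s_x,k_x)$. Thus \eqref{e:LLN} gives
\begin{equation}\label{e:abel}
\int_0^\infty\lambda e^{-\lambda t}p_t^N(F)\,dt\longrightarrow\frac{M(FF_\lambda)}{M(F_\lambda)}.
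\end{equation}
The same holds for the other initial distributions. Indeed, by Lemma~\ref{l:start} and the lack of memory of $\mathbf e$, the law of $X(\mathbf eg)$ changes by $o(1)$ in total variation.

Under the probability measure $F_\lambda M/M(F_\lambda)$, the variables $k$ and $w=\lambda s/k$ are independent. The first has the law of $aG_{1-\alpha}$, and the second has density proportional to $w^{-\alpha}/(1+w)$. This is also the density of $\lambda\mathbf eB/G_\alpha$, because $\lambda\mathbf eB$ is Gamma with shape $1-\alpha$. So the limit in \eqref{e:abel} equals $\int\lambda e^{-\lambda t}p_t(F)\,dt$. By the continuity theorem for Laplace transforms, the integral of $p_t^N(F)$ over any bounded time interval converges to that of $p_t(F)$.

The Markov property and Lemma~\ref{l:return} give, uniformly in $u\le t$,
\[
p_t^N(F)\ge\big(e^{-C(t-u)}-o(1)\big)\,p_u^N(F).
\]
Average over $u\in[t-\delta,t]$, let $N\to\infty$, and then let $\delta\to0$. This yields $\liminf_Np_t^N(F)\ge p_t(F)$. Since $p_t$ has mass one and $p_t^N$ has mass at most one, weak convergence follows.
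\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:aging}]
Statement \eqref{e:depth} is the convergence of the first marginal in Lemma~\ref{l:law}. By the Markov property and Lemmas~\ref{l:return} and~\ref{l:law}, the probability in \eqref{e:arcsine} converges to
\[
\int e^{-uk/s}\,p_t(ds,dk)=E\Big[\Big(1+\frac u{tB}\Big)^{-\alpha}\Big]
=\frac{\sin\pi\alpha}\pi\int_0^1(1-v)^{\alpha-1}(v+u/t)^{-\alpha}\,dv .
\]
The substitution $1-v=(1+u/t)y$ gives the stated formula.
\end{proof}

\appendix

\section{Solution of the limiting equation}

\begin{proof}[Proof of Lemma~\ref{l:id}]
From $Q_r[W(b\,\cdot)](\lambda)=(Q_{br}W)(b\lambda)$ we get the scaling rule
\begin{equation}\label{e:scale}
\cL[W(b\,\cdot)](\lambda)=(\cL W)(b\lambda)-W(b\lambda)\log b .
\end{equation}
Applied to $W=\lambda^p$ at $\lambda=1$, it gives the second identity with $c_p=(\cL W)(1)$. It also reduces the first identity to the case $b=1$.

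Let $\delta>0$. By \eqref{e:series},
\[
\int_\delta^\infty Q_r\Psi_1(\lambda)\frac{dr}r=\int_0^\infty\!\!\int_\delta^\infty\big(1-e^{-\lambda k/(1+rk)}\big)\frac{dr}r\,2e^{-k}\frac{dk}k .
\]
Substitute $y=k/(1+rk)$ and $v=k-y$. Then $dr\,dk/(rk)$ becomes $dy\,dv/(yv)$, and the condition $r>\delta$ becomes $v(1-\delta y)>\delta y^2$. With $\mathrm E_1(z)=\int_z^\infty e^{-v}\,dv/v$, the integral equals
\[
\int_0^{1/\delta}(1-e^{-\lambda y})\,\mathrm E_1\Big(\frac{\delta y^2}{1-\delta y}\Big)\,2e^{-y}\frac{dy}y .
\]
We have $|\mathrm E_1(z)+\gE+\log z|\le z$, and the range $y>1/(2\delta)$ contributes an amount exponentially small in $1/\delta$. Subtracting $\Psi_1(\lambda)\log(2/\delta)$ and letting $\delta\to0$, we obtain
\begin{equation}\label{e:LPsi}
\cL\Psi_1(\lambda)=\int_0^\infty(1-e^{-\lambda y})(-\gE-\log2-2\log y)\,2e^{-y}\frac{dy}y .
\end{equation}
Put $\ell=\log(1+\lambda)$. For $z$ near zero,
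\[
\int_0^\infty(1-e^{-\lambda y})e^{-y}y^{z-1}\,dy=\Gamma(1+z)\,\frac{1-e^{-z\ell}}z=\ell-z\big(\gE\ell+\tfrac12\ell^2\big)+O(z^2).
\]
The coefficient of $z$ evaluates the term with $\log y$ in \eqref{e:LPsi}. Hence
\[
\cL\Psi_1=-2(\gE+\log2)\ell+4\gE\ell+2\ell^2=\tfrac12\Psi_1^2+\Psi_1\log a .\qedhere
\]
\end{proof}

\end{document}
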